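\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{An exact lattice Dirac form for ultracold atoms in optical lattices:\\
optimal decay of the Wannier functions and long-time validity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a rigorous derivation of the effective Dirac equation for atoms in a one-dimensional optical lattice, proposed in [Witthaut \textit{et al.}, Phys. Rev. A \textbf{84}, 033601 (2011)] and analyzed in [Lopez-Gonzalez \textit{et al.}, arXiv:1401.1961]. We show that the rotated Wannier functions of that analysis have infinite spread for every choice of the Bloch phases. We then construct, for a lattice of arbitrary depth and shape, a Wannier basis in which the two-band Hamiltonian is \textit{exactly} an analytic function of the nearest-neighbor staggered Dirac Hamiltonian. This basis decays at the largest exponential rate allowed to any Wannier basis of the two bands. A slowly varying potential adds an on-site term and a nearest-neighbor dipole term, with an error that we bound for all two-band states. Under a constant force $F$ the same equation, with four renormalized constants, has error $O(F)$ up to times exponentially large in $1/F$. All bounds are uniform as the Dirac mass goes to zero.
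\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms in a bichromatic optical lattice can cross a barrier as relativistic particles do, as the experiment of Salger \textit{et al.} has shown \cite{salger}. The underlying theory, due to Witthaut \textit{et al.} \cite{witthaut}, mixes two almost touching Bloch bands by a momentum-dependent rotation and then coarse grains over the lattice cells. Lopez-Gonzalez \textit{et al.} \cite{lopez} observed that the second step rests on the localization of the Wannier functions in the rotated basis. They supported it by computing participation ratios for a few lattices, and left open the search for the best localized basis compatible with the Dirac form.

Much is known about localization and about dynamics taken separately. In one dimension, composite Wannier functions can be made to decay as fast as the band projector \cite{kohn,marzari,cornean,nacbar}, but these constructions do not control the form of the Hamiltonian. Single-band functions have a spread that diverges as the gap closes \cite{piasotski}. Rigorous Dirac limits \cite{fefferman,danesi} and their extensions to arbitrary order \cite{bal} concern packets concentrated near one point of the band structure, on polynomial time scales. Semiclassical packets have been followed through an exact crossing \cite{watson}. Adiabatic theory \cite{nenciu,panati} covers all states of a group of bands, even with exponential accuracy, but its effective Hamiltonian has no Dirac structure and contains a new matrix function of the quasimomentum at each order.

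In this paper we show that optimal decay and an exact Dirac structure can be had at once, provided that the Dirac operator is taken in the staggered form of Kogut and Susskind \cite{kogut}. In the same basis, the matrix functions of adiabatic theory reduce to four constants. This holds at first order for any slowly varying potential, and with exponential accuracy for a constant force. To our knowledge, neither the basis nor this reduction has been obtained before.

Sect.~\ref{sec:dirac} introduces the lattice Dirac equation and states the results. Sect.~\ref{sec:fw} explains why the rotation of Refs.~\cite{witthaut,lopez} has to be changed. The Wannier functions are built in Sect.~\ref{sec:wannier}, and the hypotheses are checked for the experimental lattice in Sect.~\ref{sec:case}. Sects.~\ref{sec:potential} and \ref{sec:force} prove the dynamical bounds, and Sect.~\ref{sec:conclusions} concludes.

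\section{Dirac dynamics on the lattice}
\label{sec:dirac}

We set $\hbar$, the lattice period and twice the atomic mass equal to one. Let $H_L=-\partial_x^2+V_L(x)$, with $V_L$ real, continuous and periodic, and let $H(k)=(-i\partial_x+k)^2+V_L$ act on periodic functions. We consider the bands $E_-(k)\le E_+(k)$ that border the $n$th gap. We take $n$ even, so that this gap sits at $k=0$ ($n=2$ in Refs.~\cite{salger,witthaut}). It may be open or closed. Our only hypothesis is that \textit{the gaps $n\pm1$ are open}.

A constant is called \textit{uniform} if a single value serves for any given family of such potentials that is compact in the supremum norm. The family may contain Dirac points. All constants $C$ below are uniform.

We use three classical facts about $D(E)$, half the trace of the transfer matrix over one period.

(a) For complex $k$, the spectrum of $H(k)$ consists of the roots of $D(E)=\cos k$. The closure of the $l$th gap contains exactly one critical point $E_l^*$ of $D$, which is nondegenerate \cite{kohn,magnus}. We write $|D(E_l^*)|=\cosh\kappa_l$, so that $\kappa_l=0$ exactly when the gap is closed.

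(b) A branch of $K=\arccos D(E)$ maps the half-plane $\im E>0$ conformally onto the quadrant $\re K>0$, $\im K>0$, slit along the segments $[l\pi,l\pi+i\kappa_l]$. The $l$th gap goes to the two sides of the $l$th slit, and $E_l^*$ to its tip \cite{marchenko}.

(c) For any point $y$, let $S(E)$ be the value at $y+1$ of the solution of $H_L\psi=E\psi$ with $\psi(y)=0$, $\psi'(y)=1$. The zeros of $S$ are real and simple, and there is one in the closure of each gap and no other \cite{eastham}.

Let us define
\begin{equation}
\mu=\sinh\frac{\kappa_n}{2},\quad s=\sin\frac k2,\quad \lambda=\sqrt{\mu^2+s^2},
\end{equation}
and $\bar\kappa=\min(\kappa_{n-1},\kappa_{n+1})$. With $k=K-n\pi$, the function $\lambda(k)$ maps the half-strip $|\re k|<\pi$, $\im k>0$, slit along $[0,i\kappa_n]$, conformally onto the upper half-plane. Call $f$ the composite map $E\mapsto\lambda$. By Schwarz reflection, its inverse $g$ extends to a one-to-one analytic function on the plane cut along $(-\infty,-b_-]$ and $[b_+,\infty)$, where $b_\pm^2=\mu^2+\cosh^2(\kappa_{n\pm1}/2)$. Between the cuts $g$ is real and increases from $E^*_{n-1}$ to $E^*_{n+1}$. Moreover $g(0)=E_n^*$ and
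\begin{equation}
D(g(\zeta))=1+2\mu^2-2\zeta^2 .
\label{eq:g}
\end{equation}
Hence $E_\pm(k)=g(\pm\lambda)$ over the whole Brillouin zone. The use of the transfer matrix to turn a continuum problem into a recursion is an old idea \cite{bellissard}, and $f$ is essentially a square root of $D$.

The numbers $\pm\lambda$ are the eigenvalues of
\begin{equation}
h(k)=s\,\sigma_1+\mu\,\sigma_3 .
\end{equation}
This is the Bloch matrix of the staggered Dirac operator
\begin{equation}
(h\chi)_j=\frac{\chi_{j+1}-\chi_{j-1}}{2i}+(-1)^j\mu\,\chi_j
\end{equation}
on sites $X_j=x_0+j/2$, whose even and odd sublattices carry the two spinor components. We shall also need the nearest-neighbor operators
\begin{equation}
B(k)=\beta_0+\beta_1\sin\frac k2\,\sigma_1+\beta_2\cos\frac k2\,\sigma_2+\beta_3\sigma_3 ,
\label{eq:B}
\end{equation}
with real constants $\beta_i$. Our results are the following.

\textit{(i) Wannier basis.} For a suitable $x_0$, the two bands have an orthonormal basis $w_j$, with $w_{j+2}(x)=w_j(x-1)$, such that the map $W\chi=\sum_j\chi_jw_j$ satisfies
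\begin{gather}
H_LW=W\,g(h),
\label{eq:exact}\\
\big\|e^{\kappa|x-X_j|}w_j\big\|\le C_\kappa\quad\text{for every }\kappa<\bar\kappa .
\label{eq:decay}
\end{gather}
The constant $C_\kappa$ is uniform on any compact family on which $\bar\kappa>\kappa$. No Wannier basis of the two bands satisfies Eq.~(\ref{eq:decay}) with $\kappa>\bar\kappa$.

\textit{(ii) Slowly varying potential.} There is a uniformly bounded $B$ of the form (\ref{eq:B}), depending only on the lattice, with the following property. Let $H=H_L+V$, with $V$ real, $|V'|\le F_1$ and $|V''|\le F_2$, and let
\begin{equation}
H_{\rm eff}=g(h)+V(X)+\tfrac12\{V'(X),B\}.
\label{eq:Heff}
\end{equation}
Then, in operator norm and for all $t$,
\begin{equation}
\big\|e^{-itH}W-We^{-itH_{\rm eff}}\big\|\le C\big[F_1+(F_1^2+F_2)|t|\big].
\label{eq:bound1}
\end{equation}

\textit{(iii) Constant force.} There are uniform constants $F_0,\gamma>0$ such that, for $V=Fx$ with $0<|F|\le F_0$, some $B_F=B+O(F)$ of the form (\ref{eq:B}) gives
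\begin{equation}
\big\|e^{-itH}W-We^{-it[g(h)+F(X+B_F)]}\big\|
\le C\big[|F|+e^{-\gamma/|F|}|t|\big].
\label{eq:bound2}
\end{equation}

At low energy $g(h)\approx E_n^*+ck\sigma_1+mc^2\sigma_3$. Differentiating Eq.~(\ref{eq:g}) twice gives the parameters without any fit:
\begin{equation}
c=\tfrac12g'(0)=|D''(E_n^*)|^{-1/2},\qquad mc^2=2c\mu .
\label{eq:cm}
\end{equation}
The curvature of $g$ obeys a universal bound. Since $g$ preserves the upper half-plane, it has the Loewner representation \cite{bhatia} $g(\zeta)=E_n^*+2c\int\zeta(1-q\zeta)^{-1}d\nu(q)$, with $\nu$ a probability measure on $[-1/b,1/b]$ and $b=\min b_\pm>1$. Therefore
\begin{equation}
|g(\zeta)-E_n^*-2c\zeta|\le\frac{2c|\zeta|^2}{b-|\zeta|},\qquad|\zeta|<b .
\label{eq:loewner}
\end{equation}
This curvature explains why separate fits of the two bands gave different velocities $c_\pm$ in Ref.~\cite{lopez}: matching the band curvatures at $k=0$ yields $c_+^2/c_-^2=g'(\mu)/g'(-\mu)$.

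\section{The continuum Foldy-Wouthuysen rotation}
\label{sec:fw}

In Refs.~\cite{witthaut,lopez} the Bloch functions, with arbitrary phases, are mixed by an angle $\theta(k)$ such that
\begin{equation}
\cos^2\theta=\frac12\left(1+\frac{ck}{\sqrt{m^2c^4+c^2k^2}}\right),\qquad|k|<\pi .
\end{equation}
The weight of the upper band in the two rotated states is $\cos^2\theta$ and $\sin^2\theta$, whatever the phases. Both weights jump at the zone edge, where $k=\pi$ is identified with $k=-\pi$.

Suppose that a rotated Wannier function $w$ had $\int|x||w|^2dx<\infty$. Its Bloch transform $\psi(k)$ would belong to the Sobolev space $H^{1/2}$ of the circle, that is,
\begin{equation}
\iint\frac{\|\psi(k)-\psi(k')\|^2}{|k-k'|^2}\,dk\,dk'<\infty .
\end{equation}
The projector $P_+$ on the upper band is smooth near the zone edge, so $\|P_+\psi\|$ would have the same property there. But this function is $|\cos\theta|$ or $|\sin\theta|$, and a jump makes the integral diverge. We conclude that \textit{both rotated Wannier functions have infinite spread, for every choice of the phases}. The constrained minimization posed in Ref.~\cite{lopez} thus has no solution of finite spread. The participation ratios computed there are not contradicted, since they are insensitive to algebraic tails.

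The matrix $h(k)$ is diagonalized by the same kind of rotation, with $(ck,mc^2)$ replaced by $(s,\mu)$. The gain is that $h(k+2\pi)=\sigma_3h(k)\sigma_3$, and the factor $\sigma_3$ is absorbed by displacing one orbital by half a cell. The value of $\mu$ matters as well: it places the branch points of the rotation exactly on those of the bands, at $k=\pm i\kappa_n$. We now show that the phases can be chosen so that these singularities cancel.

\section{Wannier functions with optimal decay}
\label{sec:wannier}

Let $k$ be complex and off the half-lines $\re k\in\pi+2\pi\mathbb Z$, $|\im k|\ge\bar\kappa$. Then $\pm\lambda$ lie in the domain of $g$, and by Eq.~(\ref{eq:g}) the only eigenvalues of $H(k)$ in the range of $g$ are $g(\pm\lambda)$. Their Riesz projector $P(k)$ and the operator $M(k)=f(H(k))P(k)$ are therefore analytic in this cut plane. By continuation from real $k$, $P$ has rank two and $M^2=\lambda^2P$.

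We look for an analytic pair $\Phi(k)=(\Phi_1,\Phi_2)$ of vectors in the range of $P(k)$ such that
\begin{equation}
M\Phi=\Phi h,\quad\Phi^\sharp\Phi=1,\quad\overline{\Phi(k)}=\Phi(-\bar k)\sigma_3,
\label{eq:frame}
\end{equation}
where $\Phi^\sharp(k)=\Phi(\bar k)^\dagger$, and such that
\begin{equation}
\Phi(k+2\pi)=e^{-2\pi i(x-x_0)}\Phi(k)\sigma_3 .
\label{eq:periodic}
\end{equation}
Given such a pair on the strip $|\im k|<\bar\kappa$, we set
\begin{equation}
w_j(x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{ik(x-X_j)}\Phi_{[j]}(k,x)\,dk,
\label{eq:w}
\end{equation}
with $[j]=1$ for even $j$ and $[j]=2$ for odd $j$. Equation~(\ref{eq:frame}) gives orthonormality, completeness and Eq.~(\ref{eq:exact}). The integrand is periodic by Eq.~(\ref{eq:periodic}), so the contour can be moved to $\im k=\pm\kappa$, and Plancherel's theorem gives Eq.~(\ref{eq:decay}).

We first satisfy Eq.~(\ref{eq:frame}) on the \textit{vertical} strip $\Sigma=\{|\re k|<\pi\}$, by a Lanczos step started from a projected delta function. The real periodic eigenfunction at the top of the lower band is orthogonal to the positive ground state, so it has a node $y$. For this $y$, the zero of $S$ in the $n$th gap lies at $E=g(-\mu)$. Solving for the Green function on one cell gives
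\begin{equation}
\langle y|(H(k)-E)^{-1}|y\rangle=\frac{S(E)}{2[D(E)-\cos k]} .
\end{equation}
Since $D'=-4ff'$, the residues show that the normalized Bloch functions obey $|u_\pm(k,y)|^2=S/(8ff')$ at $E=E_\pm(k)$, for real $0<|k|<\pi$. Consider
\begin{equation}
\rho(E)^2=\frac{4f'(E)\,[f(E)+\mu]}{S(E)}
\end{equation}
on the image under $g$ of the plane cut along $\pm[\sqrt{1+\mu^2},\infty)$. This domain is simply connected, and it contains $g(\pm\lambda)$ for all $k\in\Sigma$. By (c), $\rho^2$ has neither zeros nor poles in it, and it is positive on the bands. It therefore has an analytic square root $\rho$, positive on the bands. We define
\begin{equation}
\Phi_1^0=\rho(H(k))P(k)\,\delta_y,\qquad\Phi_2^0=s^{-1}(M-\mu)\Phi_1^0,
\end{equation}
where the first vector is understood as a contour integral of the Green function.

For real $k$, the weights of the two bands in $\Phi_1^0$ are $\rho^2|u_\pm(k,y)|^2=(1\pm\mu/\lambda)/2$. It follows that $\|\Phi_1^0\|=1$, $\langle\Phi_1^0|M|\Phi_1^0\rangle=\mu$ and $\|(M-\mu)\Phi_1^0\|=|s|$. In particular $(M-\mu)\Phi_1^0$ vanishes at $k=0$, the only zero of $s$ in $\Sigma$. Thus $\Phi^0$ is analytic on $\Sigma$, and orthonormal for real $k$. The relation $M\Phi^0=\Phi^0h$ follows from $M^2=\lambda^2P$. The last condition in Eq.~(\ref{eq:frame}) follows from time reversal, because $s$ is odd.

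Next we fix the phases. For a pair obeying Eq.~(\ref{eq:frame}), let $A=i\Phi^\sharp\Phi'$ be the Berry connection, and put $a=\frac12\tr A$ and $\tau=\frac12\tr(hA)$. Both functions are even, and real for real $k$. We take
\begin{equation}
\Phi=\Phi^0e^{-i(\eta+\xi h)},
\end{equation}
with $\eta$ and $\xi$ odd and real for real $k$. This preserves Eq.~(\ref{eq:frame}) and gives $a=a^0+\eta'$ and $\tau=\tau^0+\mathcal D\xi$, where
\begin{equation}
\mathcal D\xi=\lambda^2\xi'+\tfrac12(\lambda^2)'\xi=\lambda(\lambda\xi)' .
\end{equation}
We require
\begin{equation}
a=0,\qquad\tau=\beta_1s^2+\tau_0,
\label{eq:gauge}
\end{equation}
where the real constant $\beta_1$ is free for the moment. The first condition determines $\eta$. The second is solved by
\begin{equation}
\xi=\frac1\lambda\int_0^k\frac{\beta_1s^2+\tau_0-\tau^0}{\lambda}\,dk' .
\label{eq:xi}
\end{equation}

For $\mu>0$ we choose $\tau_0=\langle\tau^0-\beta_1s^2\rangle$, the average being taken over $[0,i\kappa_n]$ with the positive weight $|dk|/\lambda$. The integral in Eq.~(\ref{eq:xi}) then vanishes at $\pm i\kappa_n$. Near either point it is $\lambda$ times an analytic function, so $\xi$ is analytic around the whole segment $[-i\kappa_n,i\kappa_n]$. The linear equation for $\xi$ has no other singular point in $\Sigma$, so $\xi$ is analytic on $\Sigma$. For $\mu=0$ we have $\tau^0=O(k^2)$, and the same conclusion holds with $\tau_0=0$ and $\lambda$ replaced by $s$ in Eq.~(\ref{eq:xi}). In both cases, $\tau_0$ depends on $\beta_1$ through a term $s_0^2\beta_1$ with $0\le s_0^2\le\mu^2$.

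We can now cross the zone edge. Let $P_\pm=(P\pm M/\lambda)/2$ and $p_\pm=(1\pm h/\lambda)/2$. We differentiate $\Phi=\sum_\pm P_\pm\Phi p_\pm$ and use $P_\pm\Phi'p_\pm=-i(a\pm\tau/\lambda)\Phi p_\pm$. This gives a parallel transport equation with an added phase,
\begin{equation}
\Phi'=\sum_\pm\Big[P_\pm'\Phi p_\pm+P_\pm\Phi p_\pm'\mp i\,\frac{\beta_1s^2+\tau_0}{\lambda}\,\Phi p_\pm\Big].
\label{eq:transport}
\end{equation}
The right side is even in $\lambda$, so its coefficients are analytic on $|\im k|<\bar\kappa$ except at the zeros of $\lambda$. Hence $\Phi$ continues analytically to the rectangle $|\re k|<2\pi$, $|\im k|<\bar\kappa$, where Eq.~(\ref{eq:frame}) persists.

Both $\Phi(k)$ and $\tilde\Phi(k)=e^{2\pi ix}\Phi(k+2\pi)\sigma_3$ solve Eq.~(\ref{eq:transport}) for $-2\pi<\re k<0$. At $k=-\pi$ they are orthonormal pairs in which $M$ has the same matrix $h$. At that point, therefore, $\tilde\Phi=\Phi\exp[i(\vartheta_0+\vartheta_1h/\lambda)]$ with real angles. Start from $\beta_1=0$, with $|\vartheta_1|\le\pi$. Switching on $\beta_1$ multiplies $\Phi(\pm\pi)$ by $\exp(\mp i\beta_1Ih/\lambda)$, where
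\begin{equation}
I=\int_0^\pi\frac{s^2+s_0^2}{\lambda}\,dk\ge\frac{\pi}{2\sqrt{1+\mu^2}} ,
\end{equation}
and so it lowers $\vartheta_1$ by $2\beta_1I$. We can thus make $\vartheta_1$ vanish with $|\beta_1|\le\sqrt{1+\mu^2}$. Uniqueness for Eq.~(\ref{eq:transport}) then gives $\tilde\Phi=e^{i\vartheta_0}\Phi$. This is Eq.~(\ref{eq:periodic}) with $x_0=\vartheta_0/2\pi$, and it extends $\Phi$ to the whole strip $|\im k|<\bar\kappa$.

Let us check uniformity. The function $D$, the points $E_l^*$ and the numbers $\mu$, $b_\pm$, $c$ depend continuously on $V_L$. So does $g$, locally uniformly: these one-to-one maps form a normal family, and Eq.~(\ref{eq:g}) with $g(0)$ and $g'(0)$ identifies every limit. The admissible pairs $(V_L,y)$, with $y$ taken modulo one, form a compact set, and the contour integrals defining $P$, $M$ and $\Phi^0$ are continuous on it. Hence $\tau_0$ is uniformly bounded, as is $\beta_1$.

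Now fix two numbers between $\kappa$ and the minimum of $\bar\kappa$, and let $\kappa'$ be the one farther from $\kappa_n$. Integrate Eq.~(\ref{eq:transport}) from $k=\pi$, where $\|\Phi\|=1$, to $\pi\pm i\kappa'$ and then to $-\pi\pm i\kappa'$. The coefficients are uniformly bounded on these paths, and so is $\Phi$. Since $\|\Phi(k)\|$ is periodic, the maximum principle extends the bound to $|\im k|\le\kappa'$, including the neighborhood of the Dirac point.

Finally, the rate is optimal by a branch point argument of Kohn's type \cite{kohn}. A basis satisfying Eq.~(\ref{eq:decay}) with $\kappa>\bar\kappa$ would make $P(k)$ analytic at $k_1=\pi+i\bar\kappa$. The same would hold for
\begin{equation}
\tr[(H(k)-z)^{-1}P(k)]=\sum_\pm\frac1{E_\pm(k)-z}
\end{equation}
with $z$ large and negative. Differentiating in $k$, for two values of $z$, shows that both $E_+'$ and $E_-'$ stay bounded as $k\to k_1$ along $\re k=\pi$. But $E_\pm'=-\sin k/D'(E_\pm)$, and one of the two energies tends to a critical point $E^*_{n\pm1}$ of $D$ while $\sin k_1\ne0$. This contradiction completes the proof of (i).

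\section{The lattice of Refs.~\cite{salger,witthaut}}
\label{sec:case}

In this section only we use recoil units, in which
\begin{equation}
V_L=\frac{V_1}2\cos2x+\frac{V_2}2\cos(4x+\phi),\qquad V_2>0 .
\end{equation}
We have to verify that the first and third gaps are open. This follows from Ince's method \cite{magnus}. If an odd gap were closed, there would be two independent antiperiodic solutions at one energy $E$. Write each as $\exp(\alpha e^{2ix}+\bar\alpha e^{-2ix})\sum_{p\ \rm odd}z_pe^{ipx}$, with $16\alpha^2=-V_2e^{i\phi}$. The coefficients decay faster than any power and obey
\begin{multline}
[V_1/4+4\alpha(p-1)]z_{p-2}+(p^2-8|\alpha|^2-E)z_p\\
+[V_1/4-4\bar\alpha(p+1)]z_{p+2}=0 .
\end{multline}
Suppose that neither square bracket ever vanishes. The discrete Wronskian of the two sequences is then nonzero, and its modulus changes by a factor $1+O(1/p)$ at each step. It decays at most like a power of $p$, which is a contradiction. An odd gap can therefore close only if $V_1^2=-16l^2V_2e^{i\phi}$ for an even integer $l$.

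For $V_1=5$ this is impossible when $V_2>25/64$. Results (i)--(iii) thus hold, with one set of constants, for $1\le V_2\le2$ and all $\phi$. This family contains every case of Ref.~\cite{lopez}. It also contains the exact crossing, which the theory of the Whittaker-Hill equation \cite{magnus,hemery} places at $\phi=\pi$, $V_2=V_1^2/16$. This is the value $1.5625$ found numerically in Ref.~\cite{lopez}. The tilted Gaussian barrier of Refs.~\cite{salger,witthaut} has bounded first and second derivatives, so (ii) applies to it.

\section{The external potential}
\label{sec:potential}

Fix $\kappa_*>0$ below the minimum of $\bar\kappa$. Put $\kappa=\kappa_*$ if $\kappa_n\le\kappa_*/2$, and $\kappa=\kappa_*/4$ otherwise. Then either $\kappa_n\le\kappa/2$ or $\kappa_n\ge2\kappa$.

We call \textit{symbol} a pair $u(k)$ of periodic functions of $x$ that is analytic for $|\im k|<\kappa$ and obeys Eq.~(\ref{eq:periodic}). Equation~(\ref{eq:w}) turns it into functions $u_j$ and an operator $\chi\mapsto\sum_j\chi_ju_j$, which we also denote by $u$. Thus $\Phi$ stands for $W$. The norm
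\begin{equation}
\|u\|_\kappa=\sup_j\big\|e^{\kappa|x-X_j|}u_j\big\|
\end{equation}
is equivalent to the $L^2$ norm of $u(k)$ over one period of the lines $\im k=\pm\kappa$ (the Hardy norm). By the Cauchy-Schwarz inequality it also controls the operator norm, for any family $u_j$. The operator $xu-uX$ has symbol $iu'$, and $H_Lu-ug(h)$ has symbol
\begin{equation}
\mathcal Lu=H(k)u-u\,g(h(k)).
\end{equation}
We call $u$ \textit{real} if $\bar u_j=(-1)^ju_j$, which is the last condition in Eq.~(\ref{eq:frame}). A matrix function $Y$ is real if $\Phi Y$ is. The matrices (\ref{eq:B}) are real in this sense exactly when the $\beta_i$ are real.

The key step is a decomposition: \textit{every real symbol $r$ can be written as}
\begin{equation}
r=\mathcal L\Theta_r+\Phi\,(B_r+Z'),\qquad Z=\eta+\xi h,
\label{eq:division}
\end{equation}
\textit{where $\eta$ and $\xi$ are periodic, $B_r$ has the form (\ref{eq:B}), and $\Theta_r$ and $iZ$ are real. These quantities are linear in $r$, and}
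\begin{equation}
\|\Theta_r\|_\kappa+\sup_k(|\eta|+|\xi|)+\|B_r\|\le C\|r\|_\kappa .
\label{eq:divbound}
\end{equation}
It is enough to find a complex-linear solution, since its real part then solves the problem for real $r$.

The component $Qr$, with $Q=1-P$, is treated as in adiabatic theory \cite{nenciu,panati}. It equals $\mathcal L\Theta_Q$ for
\begin{equation}
\Theta_Q=\frac1{2\pi i}\oint(H(k)-z)^{-1}Qr\,(z-g(h))^{-1}dz,
\end{equation}
where the contour encloses $g(\pm\lambda)$ within the range of $g$. The other component is $Pr=\Phi(r_0+\sum_ir_i\sigma_i)$, with $r_0,r_3$ periodic and $r_1,r_2$ antiperiodic. We let $\beta_0$ be the mean of $r_0$ and take $\eta'=r_0-\beta_0$. Next we solve
\begin{equation}
\mathcal D\xi+\beta_1s^2+\tau_0=sr_1+\mu r_3
\label{eq:scalar}
\end{equation}
for a periodic $\xi$ and constants $\beta_1,\tau_0$. If $\kappa_n\ge2\kappa$, then $\lambda$ is periodic and bounded away from zero in the strip. We set $\beta_1=0$, divide by $\lambda$, choose $\tau_0$ to remove the mean, and integrate.

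If $\kappa_n\le\kappa/2$, we regard the left side of Eq.~(\ref{eq:scalar}) as a map of $(\xi,\beta_1,\tau_0)$, with $\xi$ and $\xi'$ in the periodic Hardy space, into that space. Differentiation has Fredholm index zero. Multiplication by $\lambda^2$, which has two zeros per period counted with multiplicity, has index $-2$. The term $(\lambda^2)'\xi/2$ is compact. With the two constants included, the map has index zero.

The map is also injective. For $\mu>0$, a null vector obeys $(\lambda\xi)'=-(\beta_1s^2+\tau_0)/\lambda$. The left side integrates to zero both over $[-\pi,\pi]$ and over $[-i\kappa_n,i\kappa_n]$. As $s^2$ is positive on the first segment and negative on the second, $\beta_1=\tau_0=0$. For $\mu=0$, evaluation at $k=0$ gives $\tau_0=0$, and integrating $(s\xi)'=-\beta_1s$ over $[0,2\pi]$ gives $\beta_1=0$. In both cases $\xi$ is then a multiple of $1/\lambda$, and it vanishes by analyticity. The map is therefore invertible. It depends continuously on $\kappa_n\in[0,\kappa/2]$, so its inverse is uniformly bounded.

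We now set $\beta_2=r_2(0)$ and $\beta_3=r_3(0)-\mu\xi'(0)$. The remainder $\Phi^\sharp r-B_r-Z'=\sum_ie_i\sigma_i$ has components
\begin{gather}
e_1=r_1-\beta_1s-(s\xi)',\qquad e_2=r_2-\beta_2\cos\tfrac k2,\nonumber\\
e_3=r_3-\beta_3-\mu\xi',
\end{gather}
and $e_2(0)=e_3(0)=0$. By Eq.~(\ref{eq:scalar}), $se_1+\mu e_3$ is constant, and evaluation at $k=0$ shows that it is zero. Write $g(h)=g_0+g_1h$. The coefficient $g_1=[g(\lambda)-g(-\lambda)]/2\lambda$ is analytic, and it never vanishes because $g$ is one-to-one. The Pauli algebra gives
\begin{equation}
\sum_ie_i\sigma_i=[g(h),Y],\qquad Y=\frac{e_3\sigma_2-e_2\sigma_3}{2i\,s\,g_1}.
\end{equation}
The matrix $Y$ is analytic, and its Hardy norm is controlled because $|s|\ge\sinh(\kappa/2)$ on the boundary lines. \textit{No division by the gap has occurred.} Since $\mathcal L(\Phi Y)=\Phi[g(h),Y]$, the choice $\Theta_r=\Theta_Q+\Phi Y$ proves Eqs.~(\ref{eq:division}) and (\ref{eq:divbound}).

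We apply this to $r=i\Phi'$. By the gauge condition (\ref{eq:gauge}), $r_0=0$ and Eq.~(\ref{eq:scalar}) holds with $\xi=0$. We obtain
\begin{equation}
xW-WX=H_L\Theta-\Theta g(h)+WB,
\label{eq:position}
\end{equation}
with $\beta_0=0$. The formulas for $\Theta$ are explicit and hold on a strip wider than $\kappa$, so that $\|\Theta\|_\kappa+\|\Theta'\|_\kappa\le C$. In words, the position operator acts on nearest neighbors, up to a commutator with the Hamiltonian.

Taylor's formula around $X_j$ and the exponential decay give, in operator norm,
\begin{align}
VW&=WV(X)+(xW-WX)V'(X)+O(F_2),\nonumber\\
V\Theta&=\Theta V(X)+O(F_1).
\end{align}
The matrix elements of $g(h)$ decay exponentially, so the commutators of $V'(X)$ with $g(h)$ and with $B$ are $O(F_2)$. Let $\tilde W=W-\Theta V'(X)$. Using Eqs.~(\ref{eq:exact}) and (\ref{eq:position}), we find
\begin{align}
H\tilde W={}&W[g(h)+V(X)+BV'(X)]\nonumber\\
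&-\Theta[g(h)+V(X)]V'(X)+O(F_1^2+F_2)\nonumber\\
={}&\tilde WH_{\rm eff}+O(F_1^2+F_2).
\end{align}
Here $H$ is essentially self-adjoint because $V$ grows at most linearly. The identity holds on finitely supported sequences, which form a core for $H_{\rm eff}$. Duhamel's formula and $\|\tilde W-W\|\le CF_1$ now give Eq.~(\ref{eq:bound1}), proving (ii).

For $V(x)=U(\epsilon x)$ the error is at most $C\epsilon(1+\epsilon|t|)$. It is thus $O(\epsilon)$ on the time scale $1/\epsilon$ needed to cross the barrier, whatever its height and however broad the momentum distribution. The terms $\beta_2V'$ and $\beta_3V'$ act as masses induced by the force. At $\mu=0$ they are the dipole coupling between the crossing branches, the mechanism behind the reflected packet found in Ref.~\cite{watson}.

The coarse graining of Refs.~\cite{witthaut,lopez} also becomes a controlled step. Let $\psi(t)$, continuous in $H^3$ and continuously differentiable in $H^1$, solve
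\begin{equation}
i\partial_t\psi=(E_n^*+c\hat p\,\sigma_1+mc^2\sigma_3+V)\psi ,
\end{equation}
with the parameters (\ref{eq:cm}). Define $(J\psi)_j=\psi_{[j]}(X_j)$. Then $\|J\psi\|\le C\|\psi\|_{H^1}$, $V(X)J=JV$ and $g(h)J=Jg(h(\hat p))$. By Eq.~(\ref{eq:loewner}), $g(h(k))$ differs from the free Dirac matrix by at most $C(k^2+\mu^2)$ for all real $k$. Since $VW-WV(X)=O(F_1)$, Duhamel's formula gives, for $t\ge0$,
\begin{multline}
\big\|e^{-itH}WJ\psi(0)-WJ\psi(t)\big\|\\
\le C\int_0^t\big[\|\partial_x^2\psi\|_{H^1}+(\mu^2+F_1)\|\psi\|_{H^1}\big]dt' .
\end{multline}

\section{The case of a constant force}
\label{sec:force}

For $V=Fx$, an exact intertwining of $H$ with $g(h)+F(X+B_F)$ would require a symbol $u$ that annihilates
\begin{equation}
\mathcal R=\mathcal Lu+F(iu'-uB_F).
\end{equation}
We take a real symbol $r$ as the unknown, decompose it as in Eq.~(\ref{eq:division}), and put
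\begin{gather}
u=\Phi(1-iZ)-Fv,\qquad B_F=B-B_r,\nonumber\\
v=\Theta(1-iZ)+i\xi\,\Phi B/g_1-\Theta_r .
\end{gather}
All these quantities are real, so $B_F$ is Hermitian. The matrix $Z$ commutes with $h$, and $-i\Phi[B,Z]=\mathcal L(i\xi\Phi B/g_1)$. Together with $i\Phi'=\mathcal L\Theta+\Phi B$, this gives
\begin{equation}
\mathcal R=F\big[r-i\Phi ZB_r-F(iv'-vB_F)\big].
\label{eq:residual}
\end{equation}

The only unbounded operation here is $v\mapsto iv'$, which multiplies $v_j$ by $x-X_j$. We cut it off, as is customary in averaging theory \cite{neishtadt}. Let $\mathcal N$ multiply $v_j$ by $x-X_j$ where $|x-X_j|\le N$, and by zero elsewhere. It preserves real symbols and has norm at most $N$. Consider the fixed point equation
\begin{equation}
r=T(r)\equiv i\Phi ZB_r+F(\mathcal Nv-vB_F).
\end{equation}
At $r=0$ we have $v=\Theta$ and $\|\mathcal N\Theta\|_\kappa\le\|\Theta'\|_\kappa$. Hence $\|T(0)\|_\kappa\le C_0|F|$, with $C_0$ independent of $N$. By Eq.~(\ref{eq:divbound}), for $|F|\le1$ the Lipschitz constant of $T$ on the ball $\|r\|_\kappa\le2C_0|F|$ is at most $C|F|(N+1)$. We choose $N=\varepsilon_0/|F|$, with $\varepsilon_0$ and $F_0$ so small that this is at most $1/2$. Then $T$ maps the ball into itself and has a fixed point there. It follows that $u=W+O(F)$ and $B_F=B+O(F)$.

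At the fixed point, Eq.~(\ref{eq:residual}) reduces to $\mathcal R=F^2(\mathcal Nv-iv')$. This involves only the tails $|x-X_j|>N$ of the functions $v_j$, and $\|v\|_\kappa\le C$. Therefore
\begin{equation}
\|\mathcal R\|_{\kappa/2}\le CF^2\sup_{q>N}qe^{-\kappa q/2}\le Ce^{-\kappa\varepsilon_0/4|F|}.
\end{equation}
The operator with symbol $\mathcal R$ is $Hu-u[g(h)+F(X+B_F)]$. Duhamel's formula gives Eq.~(\ref{eq:bound2}) with $\gamma=\kappa_*\varepsilon_0/16$, which proves (iii).

The function $g$ and the mass $\mu$ are those of the unperturbed lattice. All higher orders in $F$ go into the four numbers $\beta_i$, and the resulting equation describes exponentially many Bloch oscillations through the Dirac point.

\section{Conclusions}
\label{sec:conclusions}

We have shown that two isolated Bloch bands that face each other at the zone center are, after an analytic change of the energy variable, exactly a staggered Dirac chain. The Wannier functions that realize this equivalence have the best possible decay rate, and their localization is uniform at the Dirac point. By contrast, the continuum rotation used previously always gives an infinite spread. In the new basis, the effective equation holds in operator norm for barriers of any height, and for exponentially long times under a constant force. This proves, in a stronger form, the justification of the Dirac picture that Ref.~\cite{lopez} supported numerically.

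The optimality established here concerns the exponential rate; we do not claim that the basis also minimizes the quadratic spread. The constants in the error bounds are uniform, but we have not evaluated them for the experimental parameters.

\end{document}
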